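# The Floer lasagna module of every 2-handlebody

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen expressed the Floer lasagna module of a 2-handlebody as a quotient of the sum of the link Floer homologies of infinitely many cables. We evaluate this quotient for every 2-handlebody and every boundary link. The answer is a closed formula in the twisted Floer homology of the boundary. We deduce a complete vanishing criterion and find the image of Chen's evaluation map. We also show that the bigraded module cannot distinguish homeomorphic 2-handlebodies bounded by rational homology spheres.

## 1. Introduction

Throughout, $\mathbb F=\mathbb Z/2$. The manifold $W$ is obtained from $B^4$ by attaching 2-handles along a framed link $K=K_1\cup\dots\cup K_r$, with $r\ge1$. We put $Y=\partial W$ and let $L\subset Y$ be a multi-based link with $\ell$ basepoints of each type. Chen's Floer lasagna module $\mathcal{FL}(W,L)$ has a Maslov grading $M$ and an Alexander grading $A$. It splits over the classes $\alpha\in H_2(W,L)$ with $\partial\alpha=[L]$.

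### Previous results

* Chen [C, Theorem 1.1], following Manolescu and Neithalath [MN], presented $\mathcal{FL}(W,L)$ in terms of all cables of $K$. Martin, Stelow and Wattal [MSW] extended such handle formulas to general link theories. These presentations involve infinitely many groups and maps. Chen evaluated his in one case: the module vanishes for $W=S^2\times D^2$ when $L$ meets a spanning disk of $K$ once.
* McCulloch [Mc] proved that $\mathcal{FL}(W,\emptyset)$ is infinite dimensional for the negative traces of the unknot. He asked whether this holds for the $(-n)$-trace of every negative L-space knot with $n\ge 2g$.
* Alishahi, Gorsky and Liu, as reported in [Zhu, §1], computed $\mathcal{FL}(W,\emptyset)$ with its gradings for $S^2\times D^2$, and for the $(-n)$-trace of the mirror of a plumbed L-space knot with $n>\max(0,2g-1)$. These are the most general complete computations I know of.
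* Zhu [Zhu] proved nonvanishing when $L$ is a local unknot and an Ozsváth–Szabó map of $W$ is nonzero. He also proved it when $L$ is the dual knot in a knot trace other than $S^2\times D^2$, and for several families with $L=\emptyset$.

### New results

Write $\underline{\widehat{HFL}}$ and $\underline{\widehat{HF}}$ for Floer homology with totally twisted coefficients $\mathbb F[H_2(Y)]$. If $b_1(Y)=0$, these are the usual groups. We use Zemke's symmetric normalization of the gradings $\mathrm{gr}_w,\mathrm{gr}_z$. Put
$$P=\mathbb F[y_1,\dots,y_r],\qquad \Delta(c)=\tfrac14\big(c^2-2r-3\sigma(W)\big).$$

**Theorem A.** *Let $L\neq\emptyset$. For every $\alpha$, a 2-handle cobordism map induces an isomorphism*
$$\mathcal{FL}(W,L,\alpha)\;\cong\bigoplus_{\mathfrak s\in \mathrm{Spin}^c(W)}\underline{\widehat{HFL}}(Y,L,\mathfrak s|_Y)\otimes P .$$
*It is bigraded, where each $y_i$ has $(M,A)=(1,0)$ and each Floer group carries an absolute lift of its relative bigrading. If $b_1(Y)=0$, a homogeneous element $\xi\otimes f$ of the summand $\mathfrak s$ has*
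$$\begin{aligned}M&=\mathrm{gr}_w(\xi)+\deg f+\tfrac{\ell+1}2-\Delta(c_1(\mathfrak s)),\\ M-2A&=\mathrm{gr}_z(\xi)+\deg f+\tfrac{\ell+1}2-\Delta(c_1(\mathfrak s)-2\,\mathrm{PD}(\alpha)).\end{aligned}\tag{1}$$

For $L=\emptyset$, write $\alpha=(\alpha_1,\dots,\alpha_r)$ in the handle basis of $H_2(W)$, and define
$$d_\alpha=\sum_i\Big(y_i^2\frac{\partial}{\partial y_i}+\alpha_iy_i\Big):P\to P .$$
Let $\Phi$ be the Bockstein $\underline{\widehat{HF}}\to\underline{HF}^-\to\underline{\widehat{HF}}$, which is the usual basepoint action.

**Theorem B.** *For every $\alpha\in H_2(W)$,*
$$\mathcal{FL}(W,\emptyset,\alpha)\;\cong\bigoplus_{\mathfrak s\in \mathrm{Spin}^c(W)}\frac{\underline{\widehat{HF}}(Y,\mathfrak s|_Y)\otimes P}{\operatorname{im}(\Phi\otimes1+1\otimes d_\alpha)} .$$
*The gradings are those of Theorem A for a local unknot with $\ell=1$.*

For example, let $r=1$ and let $Y$ be an L-space. Each $\mathfrak s$ contributes the basis $1,y^2,y^4,\dots$ if $\alpha$ is odd, and the basis $1,y,y^3,y^5,\dots$ if $\alpha$ is even.

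**Corollary C.** *If an embedded sphere in $Y$ meets $L$ transversely in exactly one point, then $\mathcal{FL}(W,L)=0$. Otherwise $\mathcal{FL}(W,L,\alpha)$ is infinite dimensional for every $\alpha$.*

This answers McCulloch's question affirmatively, for all knots and all framings.

**Corollary D.** *Let $L\ne\emptyset$. For every $\alpha$, the evaluation map $\mathcal{FL}(W,L,\alpha)\to\widehat{HFL}(Y,L)$ has the same image as the change of coefficients $\underline{\widehat{HFL}}(Y,L)\to\widehat{HFL}(Y,L)$. In particular, it is onto if $b_1(Y)=0$.*

This determines the cokernel asked about in [C, §1].

**Corollary E.** *Let $f:W\to W'$ be an orientation-preserving homeomorphism of 2-handlebodies bounded by rational homology spheres. Suppose $f$ restricts to a diffeomorphism $(\partial W,L)\to(\partial W',L')$, where the links may be empty. Then $\mathcal{FL}(W,L,\alpha)\cong\mathcal{FL}(W',L',f_*\alpha)$ as bigraded vector spaces.*

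By contrast, Ren and Willis [RW] distinguished homeomorphic $(-1)$-traces using the Khovanov lasagna module.

### Method

We attach the 2-handles and use their cocores to twist the coefficients. The cables become unlinks in $Y$, where Chen's relations are easy to compute. The main step, Theorem 3.1, says that this 2-handle map is an isomorphism in the limit of many strands. Exact triangles reduce it to two computations for the unknot.

The reduction is modelled on Seidel's split-generation argument from a relation among Dehn twists [S, Corollary 5.8]. The use of blow-up maps to produce generators for torus links follows [AGL].

## 2. Preliminaries

### 2.1. Chen's presentation

Isotope $L$ off the surgery tori, so that it also lies in $S^3\setminus K$. Use the framing to identify a neighbourhood of each $K_i$ with $S^1\times D^2$, where $K_i=S^1\times0$. Fix a disk $D^+\subset D^2\setminus\{0\}$.

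A *cable* $c$ is a finite union of circles $S^1\times p$, with $p\in D^+$, in these $r$ solid tori. Each strand has an arbitrary orientation and two basepoints. We write $|c|$ for the number of strands.

Put $\mathsf A(c)=\widehat{HFL}(S^3,L\cup c)$. Let $Q(\mathsf A)$ be the quotient of $\bigoplus_c\mathsf A(c)$ by the following relations.

* **(R1)** $v\sim gv$, where $g$ is induced by a motion of the points $p$ in $D^+$, or by moving the basepoints around a strand.
* **(R2)** $\Pi v\sim\varepsilon v$ for $v\in\mathsf A(c\sqcup o)$. Here $o$ is a small doubly based unknot in $S^1\times D^+$ and $\varepsilon$ is its death. The map $\Pi$ is induced by the pair of pants from $o$ to two new adjacent, oppositely oriented strands. Each two boundary circles of the pants are joined by one dividing arc.

**Theorem** (Chen [C, Theorem 1.1]). *Capping the strands with core disks gives an isomorphism $Q(\mathsf A)\cong\mathcal{FL}(W,L)$.*

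The class $\alpha$ records the signed numbers $\alpha_i$ of strands parallel to $K_i$. By Chen's definition of the gradings of a filling, $v\in\mathsf A(c)$ has
$$M=\mathrm{gr}_w(v)+\tfrac12(\ell+|c|+1),\qquad M-2A=\mathrm{gr}_z(v)+\tfrac12(\ell+|c|+1).\tag{2}$$
The group $\widehat{HFL}(S^3,\emptyset)$ is undefined. So when $L=\emptyset$ we require fillings to be nonempty, as in [Zhu], and we omit the empty cable.

The quotient $Q$ makes sense for any functor on links and cobordisms in the solid tori $S^1\times D^+$.

A *stabilization* is the following cobordism. Split a small unknot off $L\cup c$, carry it along an arc into $S^1\times D^+$, and apply $\Pi$. The splitting is obtained from the product cobordism by removing a small disk centred on a dividing arc. Replacing $\Pi$ by $\varepsilon$ therefore gives the product cobordism. By (R2), **stabilization does not change classes in $Q$.**

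### 2.2. Auxiliary components

We use three results of Zemke.

**Functoriality** [Z1, Theorems A and B]. A multi-based link in a closed 3-manifold has a Floer complex with one variable for each basepoint. A decorated cobordism with a $\mathrm{Spin}^c$ structure induces a chain map, once variables belonging to the same region of the surface are identified. The maps are well defined up to homotopy and obey the $\mathrm{Spin}^c$ composition law. In particular, cobordisms with disjoint supports induce commuting maps.

**Gradings** [Z2, Theorem 1.4]. Between rational homology spheres, a cobordism $(X,\Sigma,\mathfrak s)$ shifts $\mathrm{gr}_w$ by
$$\tfrac14\big(c_1(\mathfrak s)^2-2\chi(X)-3\sigma(X)\big)+\chi(\Sigma_{\mathbf w})-\tfrac12\#\{w\text{-basepoints on }\partial\Sigma\}.$$
The same holds for $\mathrm{gr}_z$, using $\Sigma_{\mathbf z}$ and $c_1(\mathfrak s)-2\mathrm{PD}[\Sigma]$. For links in $S^3$, the Alexander grading of a standardly decorated disk or annulus component $\Sigma_i$ shifts by $\frac12(\langle c_1(\mathfrak s),\hat\Sigma_i\rangle-\hat\Sigma\cdot\hat\Sigma_i)$. Hats denote capping by Seifert surfaces.

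**Künneth theorem** [Z3, Propositions 5.1 and 5.2]. Take the connected sum of two links along doubly based components. The tensor product of their complexes, over the variables of these components, is homotopy equivalent to the complex of the sum. The equivalence is a cobordism map, so it commutes with cobordisms supported away from these components.

Now let $Z$ be a closed connected oriented 3-manifold containing a link $L\cup J$. We call the components of $L$ *ordinary* and set all their variables to zero. We call the components $J_1,\dots,J_m$ of $J$ *auxiliary*. Each $J_j$ has two basepoints $w_j,z_j$, with variables $u_j,t_j$, and we invert $t_j$.

Put $\Lambda=\mathbb F[t_1^{\pm1},\dots,t_m^{\pm1}]$. Summing over $\mathrm{Spin}^c$ structures gives a complex $\mathcal C(Z,L;J)$ over $\Lambda[u_1,\dots,u_m]$, with homology $\mathcal H(Z,L;J)$. For $J=\emptyset$ this is $\widehat{HFL}(Z,L)$. Regard $\Lambda$ as an $\mathbb F[H_2(Z)]$-module through intersection numbers with the $J_j$.

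**Lemma 2.1.** *If $L\ne\emptyset$, then*
$$\mathcal C(Z,L;J)\simeq\widehat{CFL}(Z,L;\Lambda)\otimes_\Lambda \mathrm{Kos}(u_1,\dots,u_m),$$
*where $\mathrm{Kos}$ is the Koszul complex over $\Lambda[u_1,\dots,u_m]$. Hence $\mathcal H(Z,L;J)\cong\widehat{HFL}(Z,L;\Lambda)$, each $u_j$ acts by zero, and reduction modulo the $u_j$ is injective on homology.*

*Proof.* Put $q_j=u_jt_j$ and $\kappa_j=n_{z_j}-n_{w_j}$. A domain has weight $\prod_j q_j^{n_{w_j}}t_j^{\kappa_j}$. The function $\kappa_j$ is additive. It vanishes on each component of the complement of the alpha curves, and likewise for the beta curves. On a periodic domain it is the intersection number with $J_j$.

After erasing the $z_j$, we therefore have the complex of $(Z,L)$ with twisted coefficients $\Lambda$ and with free basepoints $w_j$ carrying the variables $q_j$. Its homotopy type is invariant under Heegaard moves, which may now cross the $z_j$.

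Choose a diagram in which each $w_j$ is surrounded by a small alpha circle and a small beta circle, meeting in two points $\theta_j^\pm$. Place these circles inside a region containing a basepoint of $L$. There are then three new disks for each $j$. Two bigons run from $\theta_j^+$ to $\theta_j^-$ and cancel. One runs from $\theta^-_j$ to $\theta_j^+$ with weight $q_j$. Since $t_j$ is a unit, this is the stated complex. ∎

Modulo the $u_j$, all $w$-basepoints are blocked, so weak admissibility makes the triangle counts finite. By Lemma 2.1, only finitely many $\mathrm{Spin}^c$ structures then contribute to a 2-handle map on $\mathcal H$. A map written without a $\mathrm{Spin}^c$ structure is the sum over all of them.

**Lemma 2.2.** *Setting $u_j=0$ and $t_j=1$ turns $\mathcal C(Z,L;J)$ into $\widehat{CFL}(Z,L\sqcup O_1\sqcup\dots\sqcup O_m)$, where $O_j$ is a small split ordinary unknot at $w_j$. This is compatible with cobordisms supported away from $J$ and with births of auxiliary components.*

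*If $L\ne\emptyset$, the change of coefficients $t_j\mapsto1$ gives a map*
$$\rho:\mathcal H(Z,L;J)\to\widehat{HFL}(Z,L).$$
*It intertwines these cobordism maps with the maps obtained by deleting the auxiliary surfaces.*

*Proof.* Move each $z_j$ next to $w_j$ on the Heegaard surface. Consider a diagram or triple computing one of Zemke's elementary maps away from $J$, or a birth. It becomes one computing the same elementary map for the new link. With $u_j=0$ and $t_j=1$, the two counts involve the same curves with the same weights. This proves the first part.

In the diagram of Lemma 2.1, every class of $\mathcal H$ has the form $\xi\otimes\theta_1^+\cdots\theta_m^+$. Its specialization is the image of $\rho(\xi)$ under the births of the $O_j$. These births are injective and commute with cobordisms supported elsewhere, which proves the second part. ∎

**Lemma 2.3.** *Assume that each manifold below contains a nonempty ordinary link.*

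1. *For a framed knot in $Z\setminus(L\cup J)$, let $Z'$ and $Z''$ be the surgeries with the given framing and with that framing increased by one. The 2-handle maps form an exact triangle*
$$\mathcal H(Z)\to\mathcal H(Z')\to\mathcal H(Z'')\to\mathcal H(Z).$$
2. *For a connected sum taken away from the links, the 1-handle and 3-handle maps form an exact sequence*
$$0\to\mathcal H(Z_1)\otimes_{\mathbb F}\mathcal H(Z_2)\to\mathcal H(Z_1\#Z_2)\to\mathcal H(Z_1)\otimes_{\mathbb F}\mathcal H(Z_2)\to0.$$

*Proof.* (1) This is the surgery triangle [OS3, Theorem 4.5]; see [AGL, Proposition 4.1] for a version with link variables. Its proof needs only the counts of triangles and quadrilaterals for the three sets of curves describing the fillings, and their translates. In those diagrams $w_j$ and $z_j$ lie in one region. So the counts are the usual ones, in the variables $q_j$, and the triangle holds over $\Lambda[[u_1,\dots,u_m]]$. Completion does not change our homology groups, since they are finitely generated and killed by the $u_j$.

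(2) Put the feet of the 1-handle in regions containing ordinary basepoints. The complex of the sum is then $\mathcal C(Z_1)\otimes\mathcal C(Z_2)\otimes\langle\theta^+,\theta^-\rangle$. By definition, the two maps are the inclusion of the $\theta^+$ part and the projection to the $\theta^-$ part. ∎

### 2.3. The comparison map

For a framed knot $K\subset Z\setminus(L\cup J)$, define
$$e:\mathcal H(Z,L;J)\to\mathcal H(Z_K,L;J\cup K^*)$$
as follows. Extend scalars by a new pair of variables. Create a small meridian $K^*$ of $K$ by a birth, as a new auxiliary component. Then attach the 2-handle along $K$.

The new surface is the cocore, and $K^*$ is the dual knot. The cobordism is supported in an arbitrarily thin tube around $K$. For a framed link, compose these maps. Write $e=\sum_{\mathfrak s}e_{\mathfrak s}$. By Lemma 2.2, when $J=\emptyset$ the map $\rho e_{\mathfrak s}$ is the usual 2-handle map $\hat F_{\mathfrak s}$.

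**Lemma 2.4.** *Let $J\subset Y$ be the dual link of $K\subset S^3$, and let $L'\subset S^3\setminus K$ be a nonempty ordinary link. There is a splitting*
$$\mathcal H(Y,L';J)=\bigoplus_{\mathfrak s\in\mathrm{Spin}^c(W)}\mathcal H_{\mathfrak s},\qquad \mathcal H_{\mathfrak s}\cong\underline{\widehat{HFL}}(Y,L',\mathfrak s|_Y).$$
*The map $e_{\mathfrak s}$ takes values in $\mathcal H_{\mathfrak s}$ and preserves relative bigradings. The monomials of $\Lambda$ permute transitively the summands over each $\mathrm{Spin}^c$ structure on $Y$. If $b_1(Y)=0$, then $\rho$ identifies $\mathcal H_{\mathfrak s}$ with $\widehat{HFL}(Y,L',\mathfrak s|_Y)$.*

*Proof.* Use a surgery triple in which $w_j$ and $z_j$ lie on opposite sides of the $j$th framing curve. Then $\kappa=(\kappa_j)$ vanishes on the domains of the two subdiagrams other than that of $Y$. On triply periodic domains it gives the isomorphism $H_2(W)\to\mathbb Z^r$ defined by intersection with the cocores.

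Declare $t^k\mathbf y\sim t^{k'}\mathbf y'$ if some domain from $\mathbf y$ to $\mathbf y'$ has $\kappa=k'-k$. The complex splits over the equivalence classes. This is its splitting by relative $\mathrm{Spin}^c$ structures along $J$. The map $H_2(Y)\to H_2(W)$ is injective, so each class spans a copy of the totally twisted complex.

Since $H_1(W)=0$ and $\kappa$ is onto, each $t^k\mathbf y$ is reached by a triangle class $\psi$ with $\kappa(\psi)=k$. Two triangle classes induce the same $\mathrm{Spin}^c$ structure exactly when they differ by domains of the three subdiagrams. As $\kappa$ is injective on $H_2(W)$, this happens exactly when their outputs are equivalent. So the equivalence classes correspond bijectively to $\mathrm{Spin}^c(W)$, and $e_{\mathfrak s}$ lands in the class $\mathfrak s$.

Additivity of the Maslov index gives the claim about relative gradings. The last two claims follow from the description of the classes. ∎

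## 3. The comparison map is a stable isomorphism

Let $K\subset Z\setminus(L\cup J)$ be a framed knot with neighbourhood $N=S^1\times D^2$. Choose points $p_1,p_2,\dots$ in order along a closed segment in $\operatorname{int}D^2\setminus\{0\}$. For $n\ge1$, let $C_n=S^1\times\{p_1,\dots,p_{2n}\}$. Its strands are ordinary, doubly based and alternately oriented.

Let $\phi:C_n\to C_{n+1}$ be a stabilization that splits its unknot off the last strand and is supported in $N\setminus K$. It commutes with $e$. Taking direct limits along $\phi$ gives
$$e_\infty:\varinjlim_n\mathcal H(Z,L\cup C_n;J)\longrightarrow\varinjlim_n\mathcal H(Z_K,L\cup C_n;J\cup K^*).$$
Call $(Z,L,J,K)$ *good* if $e_\infty$ is an isomorphism. This definition allows $L=\emptyset$, since $C_n$ is never empty.

**Theorem 3.1.** *Every $(Z,L,J,K)$ with $L\neq\emptyset$ is good.*

The sequences of Lemma 2.3 commute with $e$ and $\phi$ when their handles are attached outside $N$. Direct limits preserve exactness. By the five lemma, **if two members of a surgery triad outside $N$ are good, then so is the third.**

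### Step 1. The 0-framed unknot in $S^3$, with $L=J=\emptyset$, is good

Here $K\cup C_n$ is an unlink. So $\rho e$ is the map of a 0-framed 2-handle on a split unknot. A 3-handle cancels this handle, so $e$ is injective.

By Lemma 2.1, the target is $\widehat{HFL}(S^1\times S^2,C_n;\mathbb F[t^{\pm1}])$. The link $C_n$ lies in a ball and $K^*$ generates $H_1(S^1\times S^2)$. The target is therefore
$$\widehat{HFL}(S^3,C_n)\otimes\mathbb F[t^{\pm1}]/(1+t).$$
It has the same dimension as the source, so $e$ is an isomorphism for every $n$.

### Step 2. The $(-1)$-framed unknot in $S^3$, with $L=J=\emptyset$, is good

Now $C_n$ is $T(2n,-2n)$ with $n$ components reversed. After surgery it becomes the unlink $\mathbb U_{2n}\subset S^3$. Let $\mathfrak s_k$ be the $\mathrm{Spin}^c$ structure whose Chern class evaluates to $2k+1$ on the exceptional sphere. Lemma 2.4 identifies $e$ with
$$(\hat F_k)_{k}:\widehat{HFL}(C_n)\to\bigoplus_{k\in\mathbb Z}\widehat{HFL}(\mathbb U_{2n}).$$

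By the Alexander grading formula, the $k$th summand is the part in one Alexander grading of $K^*$, and this grading does not depend on $n$. Hence $\phi$ preserves the summands.

Put $\delta=\frac12(\mathrm{gr}_w+\mathrm{gr}_z)$ and $\delta_0=n-\frac12$. The annuli traced by $C_n$ have total homology class zero, so $\hat F_k$ lowers both $\mathrm{gr}_w$ and $\mathrm{gr}_z$ by $k(k+1)$. The map $\phi$ lowers $\delta$ by one.

Define the *degree* to be $\delta+\delta_0$ on the source, and $\delta+\delta_0+k(k+1)$ on the $k$th summand of the target. Then $e$ and $\phi$ preserve degree. So it suffices to prove the following claim.

**Claim.** *The map $e$ is an isomorphism in degrees less than $n-1$.*

*Proof.* We use the full complexes over $R=\mathbb F[U_1,V_1,\dots,U_{2n},V_{2n}]$. Every variable has $\delta=-1$. The module
$$\mathcal{HFL}(\mathbb U_{2n})=R/(U_iV_i-U_jV_j)$$
has its generator $1$ in $\mathrm{gr}_w=\mathrm{gr}_z=\delta_0$.

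The link $T(m,m)$ is an L-space link. Thus its full homology has dimension at most one in each combined Maslov and multi-Alexander grading. By [BLZ, Theorem 7.3], which uses [GH], this homology has generators $a_0,\dots,a_{m-1}$ with
$$A_i(a_j)=\tfrac{m-1}2-j,\qquad \mathrm{gr}_w(a_j)=\tfrac{m-1}2-j(j+1).$$
The relations are $U_iV_ia_j=U_{i'}V_{i'}a_j$, together with
$$\Big(\prod_{i\in I}U_i\Big)a_{j-1}=\Big(\prod_{i\notin I}V_i\Big)a_j\qquad(|I|=j,\ 1\le j\le m-1).\tag{3}$$

The mirror $\overline{C_n}$ is obtained from $T(2n,2n)$ by reversing a set $S$ of $n$ components. For $i\in S$, this exchanges $U_i$ with $V_i$ and negates $A_i$. It changes $\mathrm{gr}_w$ by $n^2-2\sum_{i\in S}A_i$, where $n^2$ is the linking number of $S$ with its complement [OS5, §8].

Put $b_k=a_{n+k}$ for $-n\le k<n$. In $\mathcal{HFL}(\overline{C_n})$ we then have
$$\mathrm{gr}_w(b_k)=\mathrm{gr}_z(b_k)=\delta_0-k(k+1),\qquad A_i(b_k)=\pm(k+\tfrac12),$$
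with the sign given by the orientation of the $i$th strand. The relations (3) between $b_{k-1}$ and $b_k$ lie in
$$\delta=\delta_0-k(k-1)-(n+k)=\delta_0-n-k^2.\tag{4}$$

Let $F_k$ be the 2-handle map over $R$. Dualizing a link complex gives the complex of the mirror, with gradings negated. So the dual of $F_k$ is a map
$$G_k:\mathcal{CFL}(\mathbb U_{2n})\to\mathcal{CFL}(\overline{C_n}).$$

The cobordism is negative definite, so $F_k$ is a quasi-isomorphism once all variables are inverted [AGL, §2]. An acyclic free complex over a ring of finite global dimension is contractible, so the same is true of $G_k$. Hence $G_k(1)\ne0$. For a suitable orientation of the exceptional sphere, the grading formulas place $G_k(1)$ in the gradings of $b_k$. Therefore
$$G_k(1)=b_k\qquad(-n\le k<n).$$

Consider $G=\sum_{-n\le k<n}G_k$, defined on a direct sum of copies of $\mathcal{CFL}(\mathbb U_{2n})$, with the $k$th copy shifted down by $k(k+1)$. On homology, $G$ is onto and its kernel is generated by the relations (3). By (4), the homology of $\operatorname{Cone}(G)$ lies in $\delta\le\delta_0-n+1$.

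This bound persists when the variables are set to zero one at a time. Indeed, for a free complex $C$ and a variable $x$ with $\delta(x)=-1$, there is an exact sequence
$$H_\delta(C)\to H_\delta(C/xC)\to H_\delta(C).$$
So $\hat G$ is an isomorphism for $\delta>\delta_0-n+1$. The omitted copies, with $k<-n$ or $k\ge n$, lie in $\delta\le\delta_0-n(n+1)$ and do not affect this range. Dualizing over $\mathbb F$ proves the claim. ∎

### Step 3. Fillings of $N$, and their connected sums, are good

For a slope $s$ on $\partial N$, let $N(s)$ be the union of $N$ with a solid torus whose meridian is $s$. Let $\mu$ and $\lambda$ be the meridian and framing of $K$. Steps 1 and 2 say that $N(\lambda)$ and $N(\lambda+\mu)$ are good.

The vertices of any Farey triangle give a surgery triad on the core of the added solid torus. The slopes $\lambda$ and $\lambda+\mu$ span a Farey edge, and every Farey triangle can be reached from it by crossing edges. So every $(N(s),\emptyset,\emptyset,K)$ is good.

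Lemma 2.3(2) and the five lemma now show that $(Z'\#N(s),L,J,K)$ is good whenever $L\cup J\subset Z'$ and $L\ne\emptyset$.

### Step 4. A vanishing lemma

Let $E$ be the complement of an open tubular neighbourhood of a regular fibre in an elliptic K3 surface. Then $\partial E=T^3$ and $b_2^+(E)=2$.

**Lemma 3.2.** *Suppose that a 2-handle cobordism with nonempty ordinary link contains $E$ in its interior, disjoint from the surface. Then it induces zero on $\mathcal H$.*

*Proof.* Push a finger of the ordinary surface, centred on a dividing arc, into $E$. The surface now meets $E$ in a standard disk. The cobordism factors through the disjoint union of a product with
$$(E,\text{disk}):\emptyset\to(T^3,\text{unknot}).$$
The map of this piece is given by the Ozsváth–Szabó class $\hat F_{E\setminus B^4,\mathfrak s}(1)\in\widehat{HF}(T^3)$. By the composition law, it suffices to show that this class is zero for every $\mathfrak s$.

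The group $\widehat{HF}(T^3)$ is supported in the torsion $\mathrm{Spin}^c$ structure. In that structure $HF_{\rm red}(T^3)=0$, so $HF^-\to HF^\infty$ is injective [OS1, Proposition 1.9]. Since $b_2^+(E)>0$, the map $F^\infty$ vanishes [OS4, Lemma 8.2]. Hence $F^-(1)=0$, and its reduction $\hat F(1)$ is zero. ∎

### Step 5. Proof of Theorem 3.1

Take a collar $T^2\times[0,1]$ just outside $N$, disjoint from $L\cup J$. On successive parallel tori choose curves $\gamma_1,\dots,\gamma_{24}$, alternately of slope $\mu$ and $\lambda$. Give each curve framing $-1$ relative to its torus. Let $Z_j$ be the result of surgery on the first $j$ curves, so that $Z_0=Z$.

Each surgery reglues the collar by a Dehn twist, and $(\tau_\mu\tau_\lambda)^6=1$. Hence $Z_{24}\cong Z$ by a diffeomorphism that is the identity outside the collar. The thickened collar together with the 24 handles is the Lefschetz fibration over a disk with monodromy word $(\tau_\mu\tau_\lambda)^{12}$. This manifold is $E$.

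Write $e_j:\mathcal A_j\to\mathcal B_j$ for the map $e_\infty$ of $Z_j$. By Lemma 3.2, the composites of 2-handle maps
$$\mathcal A_0\to\mathcal A_{24},\qquad\mathcal B_0\to\mathcal B_{24}\tag{5}$$
are zero.

The third member $Z_j'$ of the triad $(Z_{j-1},Z_j,Z_j')$ is the surgery on $\gamma_j$ with its torus framing. This surgery turns a thickened torus into a connected sum of two solid tori. So $Z_j'$ has the form $Z'\#N(s)$, and it is good by Step 3. We obtain a commutative diagram with exact rows:
$$\begin{array}{ccccccc}\mathcal A'_j&\to&\mathcal A_{j-1}&\xrightarrow{\,f\,}&\mathcal A_j&\to&\mathcal A_j'\\ \downarrow\cong&&\downarrow e_{j-1}&&\downarrow e_j&&\downarrow\cong\\ \mathcal B'_j&\to&\mathcal B_{j-1}&\xrightarrow{\,g\,}&\mathcal B_j&\to&\mathcal B_j'.\end{array}$$

Suppose that $e_j(a')=g(b)$. Then $a'$ maps to zero in $\mathcal A_j'$, so $a'=f(a)$ for some $a$. The difference $b-e_{j-1}(a)$ lies in $\ker g$, so it comes from $\mathcal B_j'\cong\mathcal A_j'$. After correcting $a$ by the image of an element of $\mathcal A'_j$, we have both $f(a)=a'$ and $e_{j-1}(a)=b$.

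It follows that $\ker e_{j-1}\to\ker e_j$ is onto and that $\operatorname{coker}e_{j-1}\to\operatorname{coker}e_j$ is injective. Since the maps (5) vanish, $\ker e_{24}=0$ and $\operatorname{coker}e_0=0$. The diffeomorphism $Z_{24}\cong Z$ identifies $e_{24}$ with $e_0$. Therefore $e_0$ is an isomorphism. ∎

## 4. Proof of Theorem A

Let $L\ne\emptyset$, and let $J\subset Y$ be the dual link of $K$. Put
$$\mathsf B(c)=\mathcal H(Y,L\cup c;J),\qquad H=\mathcal H(Y,L;J).$$
The maps $e_{\mathfrak s}:\mathsf A(c)\to\mathsf B(c)$ commute with the cobordisms in (R1) and (R2). So they induce maps $\bar e_{\mathfrak s}:Q(\mathsf A)\to Q(\mathsf B)$, with sum $\bar e$.

**Proposition 4.1.** *The map $\bar e$ is an isomorphism.*

*Proof.* Choose a disk $D'\subset D^+$. Choose also a disk $D''$ around $0$ that meets the interior of $D^+$ and misses $D'$. Let $Q'$ be defined like $Q$, using $D'$. Shrinking $D^+$ onto $D'$ shows that inclusion induces isomorphisms $Q'(\mathsf A)\cong Q(\mathsf A)$ and $Q'(\mathsf B)\cong Q(\mathsf B)$.

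For each $K_i$, place the links $C_n$ of Section 3 in $S^1\times(D''\cap D^+)$. Let $\mathbf C_n$ be their union over $i$. Fix a composite $\iota$ of $r$ stabilizations that creates $\mathbf C_1$. We choose it to split its unknots off $L$ and to avoid $K$ and the tori $S^1\times D'$.

Let $c$ be a cable in the tori $S^1\times D'$, possibly together with an unknot $o$. Then
$$e:\varinjlim_n\mathsf A(c\cup\mathbf C_n)\to\varinjlim_n\mathsf B(c\cup\mathbf C_n)$$
is an isomorphism. To see this, use a separate index $n_i$ for each handle; the diagonal is cofinal. The map $e$ is a composite of $r$ maps, one for each handle. By Theorem 3.1, the $i$th map is already an isomorphism after taking the limit in $n_i$.

For $b\in\mathsf B(c)$, put $\psi(b)=e^{-1}(\iota b)$, an element of the left-hand limit. The map $\psi$ commutes with every cobordism supported in the tori $S^1\times D'$, because $e$, $\iota$ and $\phi$ do.

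For a cable $c$, the left-hand limit maps to $Q(\mathsf A)$, since $\phi$ is a stabilization. Hence $\psi$ induces a map $\bar\psi:Q'(\mathsf B)\to Q(\mathsf A)$.

The map $\iota$ also preserves classes in $Q$. So $\bar\psi\bar e$ and $\bar e\bar\psi$ are the inclusion isomorphisms $Q'\to Q$ for $\mathsf A$ and $\mathsf B$ respectively. ∎

Let $\mathbb V=\mathbb F[x]/(x^2)$. Give $1$ and $x$ the gradings $\mathrm{gr}_w=\mathrm{gr}_z=\frac12$ and $-\frac12$ respectively.

**Proposition 4.2.** *There are isomorphisms $\mathsf B(c)\cong H\otimes\mathbb V^{\otimes c}$, also for $c\sqcup o$, with the following properties. The maps in (R1) permute the factors $\mathbb V$ as they permute the strands. The maps in (R2) act on the relevant factors by*
$$\varepsilon(1)=0,\quad\varepsilon(x)=1,\qquad \Pi(1)=1\otimes x+x\otimes1,\quad\Pi(x)=x\otimes x.\tag{6}$$

*Proof.* In $Y$, the $i$th torus $S^1\times D^+$ is a neighbourhood of a meridian of $J_i$. It lies in a ball that meets $J_i$ in a trivial arc. Let $c_i$ be the part of $c$ in this torus. Put $\mathcal D(c_i)=\mathcal C(S^3,c_i;O)$, where $O$ is an auxiliary unknot having the strands of $c_i$ as meridians. The Künneth theorem gives
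$$\mathcal C(Y,L\cup c;J)\simeq\mathcal C(Y,L;J)\otimes_{\Lambda[u]}\mathcal D,\qquad\mathcal D=\bigotimes_i\mathcal D(c_i),\tag{7}$$
naturally in $c$. By Lemma 2.1, the right side is naturally quasi-isomorphic to
$$\widehat{CFL}(Y,L;\Lambda)\otimes_\Lambda\mathcal D/(u_1,\dots,u_r).$$

The complex $\mathcal D(c_i)$ carries the Alexander grading of $O$, in which $t_i$ has degree one. Our cobordisms preserve this grading and the linking number $\operatorname{lk}(c_i,O)$. So, naturally in $c_i$,
$$\mathcal D(c_i)/u_i=\mathcal D_0(c_i)\otimes\mathbb F[t_i^{\pm1}],$$
where $\mathcal D_0(c_i)$ is the part in degree $\frac12\operatorname{lk}(c_i,O)$. By Lemma 2.2, setting $t_i=1$ identifies $\mathcal D_0(c_i)$ naturally with $\widehat{CFL}(c_i\sqcup O')$. Here $O'$ is a small ordinary unknot, and $c_i\sqcup O'$ is an unlink. It remains to compute the maps for this unlink; compare [JM].

The classes of arcs from $O'$ to the other components act on $\widehat{HFL}(c_i\sqcup O')$ by the homological action [N]. The standard diagram has one pair of small circles for each component of $c_i$. It shows that the homology is free of rank one over the exterior algebra on these classes, generated by the top class. This identifies the homology with $\mathbb V^{\otimes c_i}$. The identification is invariant under diffeomorphisms fixing $O'$, so the maps in (R1) are the stated permutations.

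The formula for $\varepsilon$ is the definition of the death map. The pants lies in a ball that misses the other components. By the Künneth theorem along $O'$, it acts only on its own factors. It lowers $\mathrm{gr}_w$ by $\frac12$, and capping either output gives the identity. These two facts force the formulas for $\Pi$. ∎

**Computing $Q(\mathsf B)$.** The remaining algebra is the same as for $S^2\times D^2$ in [MN]. Consider one handle. Write $a,b$ for the elements $x,1$ on a positive strand, and $\bar a,\bar b$ for those on a negative strand.

The relations (R1) turn $\bigoplus_c\mathbb V^{\otimes c}$ into $\mathbb F[a,b,\bar a,\bar b]$. By (6), the relations (R2) span the ideal $(a\bar a-1,\ a\bar b+\bar ab)$. The quotient is $\mathbb F[a^{\pm1},y]$, where $y=b\bar a=\bar ba$. The exponent of $a$ is the signed number of strands.

For $r$ handles we obtain $Q(\mathsf B)=H\otimes\mathbb F[a_1^{\pm1},\dots,a_r^{\pm1}]\otimes P$. Chen's theorem, Proposition 4.1 and Lemma 2.4 now give
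$$\bar e:\mathcal{FL}(W,L,\alpha)\xrightarrow{\ \cong\ }H\otimes P=\bigoplus_{\mathfrak s}H_{\mathfrak s}\otimes P,\qquad H_{\mathfrak s}\cong\underline{\widehat{HFL}}(Y,L,\mathfrak s|_Y).$$

**Matching $\mathrm{Spin}^c$ structures.** The isomorphism of Proposition 4.2 is $\Lambda$-linear. It respects $\mathrm{Spin}^c$ structures on $Y$, the splitting into the equivalence classes of Lemma 2.4, and relative gradings. Thus
$$\mathsf B(c)_{\mathfrak s}=H_{\pi_c(\mathfrak s)}\otimes\mathbb V^{\otimes c},$$
where $\pi_c$ is a translation on each fibre of $\mathrm{Spin}^c(W)\to\mathrm{Spin}^c(Y)$.

Fix $\alpha$ and a fibre on which $H$ is nonzero. Since $\bar e$ is onto, $\bar e_{\mathfrak s_0}(v)\neq0$ for some $v$ in the class $\alpha$ and some $\mathfrak s_0$ in this fibre. By stabilization, $v$ is represented on every sufficiently large cable in the class $\alpha$. So $\pi_c(\mathfrak s_0)$ is the same for all such $c$, and hence so is $\pi_c$ on the whole fibre. After multiplying by a monomial on each fibre, we may assume that $\bar e_{\mathfrak s}$ is the component of $\bar e$ in $H_{\mathfrak s}\otimes P$.

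**Gradings.** A basis tensor of $\mathbb V^{\otimes c}$ with exactly $j$ factors equal to $1$ has grading $j-|c|/2$. Its image in $P$ has degree $j$. Any two homogeneous elements of $\mathcal{FL}(W,L,\alpha)$ are represented on a common cable, where $e_{\mathfrak s}$ preserves relative bigradings. This proves the general grading statement.

Suppose $b_1(Y)=0$. Then $\rho e_{\mathfrak s}=\hat F_{\mathfrak s}$ shifts $\mathrm{gr}_w$ by $\Delta(c_1(\mathfrak s))$. It shifts $\mathrm{gr}_z$ by $\Delta(c_1(\mathfrak s)-2\mathrm{PD}(\alpha))$, because the annuli traced by $L\cup c$ represent the image of $\alpha$ in $H_2(W,Y)$. If $v\in\mathsf A(c)$ contributes to $\xi\otimes f$, then
$$\mathrm{gr}_w(v)+\Delta(c_1(\mathfrak s))=\mathrm{gr}_w(\xi)+\deg f-\tfrac12|c|,$$
and similarly for $\mathrm{gr}_z$. Substituting in (2) gives (1). ∎

**Remark.** The images of the basepoint maps $\Phi_w,\Psi_z$ of a cable strand represent zero in $\mathcal{FL}$. Listing these as further relations would not change $Q(\mathsf A)$. Proposition 4.1 applies verbatim with the added relations, and both maps vanish on $\mathbb V^{\otimes c}$ because they shift the Alexander grading.

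## 5. Proof of Theorem B

Let $L_0$ be a doubly based local unknot, and define $\mathsf A$ and $\mathsf B$ using $L=L_0$. Omitting the empty cable changes neither $Q(\mathsf A)$ nor $Q(\mathsf B)$. Indeed, the map $\iota$ of Proposition 4.1 commutes with the relations and lands on nonempty cables, so it supplies an inverse.

Let $\nu$ be the death of $L_0$ followed by its birth. For $c\ne\emptyset$ there is an exact sequence, natural in $c$,
$$\mathsf A(c)\xrightarrow{\ \nu\ }\mathsf A(c)\xrightarrow{\ \text{death}\ }\widehat{HFL}(S^3,c)\to0 .$$
The construction $Q$ is right exact, and $\nu$ commutes with $e$. Hence
$$\mathcal{FL}(W,\emptyset)\cong\operatorname{coker}\big(\nu:Q(\mathsf B)\to Q(\mathsf B)\big).$$
The death map preserves the gradings (2). It remains to compute $\nu$.

Adding a free basepoint replaces a Floer complex by the cone of the sum of the new variable and an old one [OS5, Proposition 6.5]. Apply this after erasing the $z_j$, as in Lemma 2.1. It gives two descriptions.

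* The complex $\mathcal C(Y,L_0;J)$ is the cone of $q_1$ on $\mathcal C(Y,\emptyset;J)$. By the definitions of birth and death, $\nu$ maps the source copy identically to the target copy.
* We have $\mathcal C(Y,\emptyset;J)\simeq CF^-(Y;\Lambda)\otimes\mathrm{Kos}(q_1+q_2,\dots,q_1+q_r)$, where $q_1$ is the variable of $CF^-$.

Substitute these in (7) and cancel the Koszul factor. This sets all $q_i$ equal to one variable $q$. The result is the cone of $q$ on
$$C'=CF^-(Y;\Lambda)\otimes_{\Lambda[q]}\mathcal D|_{q_i=q}.$$
The projection from this cone to $C'/q$ is a quasi-isomorphism, natural in $c$. We use it for the identification $\mathsf B(c)\cong\widehat{HF}(Y;\Lambda)\otimes\mathbb V^{\otimes c}$ of Proposition 4.2.

A cycle in the cone is a pair $(z',z)$ with $\partial z=qz'$. It corresponds to $[z]\in H_*(C'/q)$, and its image under $\nu$ corresponds to $[z']$. Thus $\nu$ is the Bockstein of $C'$. By the Leibniz rule,
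$$\nu=\Phi\otimes1+1\otimes d,$$
where $d$ is the Bockstein of $\mathcal D|_{q_i=q}$.

Apply the basepoint formula again, now to the standard diagram of an unlink. It shows that $\mathcal D(c_i)$ is a tensor product of complexes $x\mapsto q_i\cdot1$, one for each strand. So $d$ is the sum over all strands of the map $x\mapsto1$.

On the polynomial ring of Section 4, $d$ is therefore the derivation with $da=b$, $d\bar a=\bar b$ and $db=d\bar b=0$. Equivalently,
$$da_i=a_iy_i,\qquad dy_i=y_i^2.$$
Its restriction to $a_1^{\alpha_1}\cdots a_r^{\alpha_r}P$ is $d_\alpha$. ∎

**An explicit form.** In one variable, $d_\alpha y^j=(j+\alpha)y^{j+1}$. This complex is acyclic for odd $\alpha$, and its homology is spanned by $1$ for even $\alpha$. So $P$ is free over $\mathbb F[d_\alpha]/(d_\alpha^2)$ if $\alpha\notin2H_2(W)$. Otherwise it is the sum of $\mathbb F\cdot1$ and a free module.

Write $H_{\mathfrak s}=\underline{\widehat{HF}}(Y,\mathfrak s|_Y)$. Since $\Phi^2=0$, each free generator contributes one copy of $H_{\mathfrak s}$ to the cokernel. The summand $\mathfrak s$ of Theorem B is therefore
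$$\begin{cases}H_{\mathfrak s}\otimes G_1,&\alpha\notin 2H_2(W),\\ \operatorname{coker}(\Phi|_{H_{\mathfrak s}})\ \oplus\ (H_{\mathfrak s}\otimes G_0),&\alpha\in2H_2(W),\end{cases}\tag{8}$$
where $G_1$ and $G_0$ are graded vector spaces with Poincaré series
$$\frac{(1-\tau)^{-r}}{1+\tau}\qquad\text{and}\qquad\frac{(1-\tau)^{-r}-1}{1+\tau}.$$

## 6. Proofs of the corollaries

**Corollary C.** Every $\mathrm{Spin}^c$ structure on $Y$ extends over $W$, because $H_1(W)=0$. By Theorem A and (8), it suffices to decide when the twisted Floer homology of $(Y,L)$ vanishes.

First, $\underline{\widehat{HF}}(Z,\mathfrak t)\ne0$ for every closed $Z$ and every torsion $\mathfrak t$. Otherwise $U$ would act invertibly on $\underline{HF}^-(Z,\mathfrak t)$. This group is bounded above in degree, so it would vanish. That contradicts $\underline{HF}^\infty(Z,\mathfrak t)\cong\mathbb F[U^{\pm1}]$ [OS2, Theorem 10.12]. This settles the case $L=\emptyset$.

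Suppose a sphere meets $L$ once. Then $(Y,L)$ has a split summand $(S^1\times S^2,S^1\times\mathrm{pt})$. The complex of this summand has two generators joined by one bigon that avoids the basepoints. It is acyclic for any twisting, and extra basepoints only add tensor factors. So $\underline{\widehat{HFL}}(Y,L)=0$.

Suppose there is no such sphere. Write $(Y,L)$ as a split connected sum of a closed manifold and pairs $(Y_i,L_i)$ with irreducible exteriors. No meridian of $L_i$ bounds a disk in its exterior. Hence the exteriors, with meridional sutures, are taut, and $\widehat{HFL}(Y_i,L_i)\ne0$ by [J, Theorem 1.4].

The twisted groups are then nonzero too, since an acyclic free complex over a Laurent ring is contractible. The connected sum formula gives $\underline{\widehat{HFL}}(Y,L)\ne0$. ∎

**Corollary D.** In $Y$, a cable $c$ is an unlink split from $L$. Let $\eta:\mathsf B(c)\to\widehat{HFL}(Y,L)$ be $\rho$ followed by the deaths of all strands. Pushing the core disks into a collar of $Y$ shows that the filling given by $v\in\mathsf A(c)$ evaluates to $\eta(e(v))$.

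Capping both outputs of $\Pi$ gives $\varepsilon$, so stabilization does not change $\eta$. By the proof of Proposition 4.1, every element of $\mathsf B(c)$ lies in the image of $e$ after enough stabilizations. The image of the evaluation map on the class $\alpha$ is therefore the sum of the spaces $\eta(\mathsf B(c))$ over cables in that class.

Since $c$ is a split unlink, Lemma 2.1 identifies $\rho$ with the change of coefficients for $(Y,L)$, tensored with the identity of $\mathbb V^{\otimes c}$. So each of these spaces is the image of $\underline{\widehat{HFL}}(Y,L)\to\widehat{HFL}(Y,L)$. ∎

**Corollary E.** Formulas (1) and (8) involve only $(Y,L)$, the intersection form, the class $\alpha$, and the set $\mathrm{Spin}^c(W)$ with its Chern classes and restriction map to $Y$. The homeomorphism $f$ preserves these data. ∎

Corollary E concerns the bigraded vector space. Distinguished elements of the module can still carry smooth information, since the canonical filling of a local unknot evaluates to the Ozsváth–Szabó invariants of $W$.
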